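\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Linear hyperbolic IFSs from a single bump function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Hochman, Algom, Ben Ovadia, Rodriguez Hertz and Shannon proved that for every $0<\lambda<1/2$ and $1\leq s\leq\infty$ there are hyperbolic IFSs of regularity exactly $C^s$ whose maps have derivative $\lambda$ on the attractor, some of them $C^s$-conjugate to a self-similar IFS and some not. We give a short proof of this theorem. All the examples come from one explicit formula, built from a single bump function, and their properties are checked by calculus at a single fixed point. Neither the classification of such systems nor any rigidity theorem is used.
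\end{abstract}

\section{Introduction}\label{sec:intro}

Let $1\leq s\leq\infty$. A pair of maps $\Phi=\{f_0,f_1\}\subseteq C^s([0,1])$ is a \emph{hyperbolic IFS} (iterated function system) if $0<f_i'<1$ on $[0,1]$ for $i=0,1$, and
\begin{equation}\label{eq:order}
0=f_0(0)<f_0(1)<f_1(0)<f_1(1)=1.
\end{equation}
Its \emph{attractor} is the unique non-empty compact set $X\subseteq[0,1]$ with $X=f_0(X)\cup f_1(X)$; it is a Cantor set. An IFS made of affine maps is \emph{self-similar}. We say that $\Phi$ is \emph{$C^s$-conjugate} to $\{A_0,A_1\}$ if some $C^s$ diffeomorphism $h$ satisfies $h\circ f_i=A_i\circ h$ on $[0,1]$ for $i=0,1$. If these identities are only required on $X$, we speak of a conjugacy \emph{on the attractor}.

A $C^2$ IFS is called \emph{linear} if the second derivatives of its maps vanish on its attractor. The notion matters for Fourier decay: self-conformal measures of a $C^2$ IFS decay polynomially unless the IFS is $C^2$-conjugate to a linear one \cite{ARW}. The following problem is recorded in \cite{ABRS1}.

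\begin{Question}[Hochman]\label{q:Hochman}
For $2\leq s\leq\infty$, can a linear $C^s$ IFS fail to be $C^s$-conjugate to a self-similar IFS?
\end{Question}

Algom, Ben Ovadia, Rodriguez Hertz and Shannon \cite{ABRS1} showed that it can. They call $\Phi$ \emph{pseudo-affine with slope $\lambda$} if $f_0'=f_1'=\lambda$ on $X$. As $X$ has no isolated points, a pseudo-affine $C^2$ IFS is linear. Our purpose is to give a short proof of their main result, \cite[Theorem 2]{ABRS1}, in the following form.

\begin{thm}\label{thm:main}
Let $0<\lambda<1/2$ and $1\leq s\leq\infty$. There are $\varepsilon_0>0$ and hyperbolic pseudo-affine IFSs $\Phi_\varepsilon=\{f_0,f_1\}\subseteq C^s([0,1])$ with slope $\lambda$, indexed by $0\leq\varepsilon\leq\varepsilon_0$, which are not of class $C^t$ for any $t>s$ (not real analytic, if $s=\infty$). In fact, no function of such a class agrees with $f_1$ on the attractor. Moreover:
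\begin{enumerate}[a.]
\item $\Phi_0$ is $C^s$-conjugate to the self-similar IFS $\{\lambda x,\ \lambda x+1-\lambda\}$;
\item For $\varepsilon>0$, $\Phi_\varepsilon$ is not $C^1$-conjugate to any self-similar IFS, even on the attractor.
\end{enumerate}
\end{thm}

The sentence beginning ``In fact'' is not part of the statement in \cite{ABRS1}, but the proof there yields it. It shows that the loss of regularity cannot be repaired by redefining the maps in the gaps of the attractor.

The proof in \cite{ABRS1} encodes a Cantor set by its \emph{dynamical proportions}, the ratios between the lengths of its gaps and those of their images. It rebuilds the set and the maps from these numbers, reads the regularity from their asymptotics, and classifies pseudo-affine systems up to conjugacy with the help of the rigidity theorem of Sullivan \cite{Sullivan} and Bedford--Fisher \cite{BF}. The examples are then obtained by choosing the proportions, separately for parts a.\ and b.\ and for $s=1$, $1<s<\infty$ and $s=\infty$. Examples as in part a.\ appear earlier, among the central Cantor sets of Bam\'on, Moreira, Plaza and Vera \cite{BMPV}. In a recent sequel \cite[Section 3.1]{ABRS2}, the authors of \cite{ABRS1} give a simpler $C^\infty$ system that is not conjugate to a self-similar one, whose proportions equal $\lambda$ apart from a defect at a finite level. Its existence and its non-conjugacy are again deduced from the general theory of \cite{ABRS1}.

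Here we write down the maps and let the Cantor set be their attractor. For a suitable bump function $\psi$ and sequence $(a_n)$, the examples are $f_i=H\circ g_i\circ H^{-1}$, where
$$
g_0(x)=\lambda x,\qquad g_1(x)=\lambda x+1-\lambda+\varepsilon\,(1-\psi(x)),\qquad H(x)=x+\delta\sum_{n\geq1}a_n\,\psi(\lambda^{-n}x).
$$
The two perturbations have separate tasks: $\varepsilon$ decides the conjugacy class, and $H$ decides the regularity. Two observations replace the general theory. Since $g_0$ is linear, a conjugacy from $\{g_0,g_1\}$ to a self-similar system must be affine on the attractor. Since $H$ is the identity on the image of $g_1$, we have $f_1=g_1\circ H^{-1}$, and the numbers $a_n$ can be read off from $f_1$.

Several ingredients have precedents. The system $\{g_0,g_1\}$ changes a single dynamical proportion, so it is a closed-form version of the finite defect of \cite{ABRS2}. Rescaled bump functions are placed in the gaps of a Cantor set in \cite{ABRS1}, and Ekstr\"om \cite{Ekstrom} used them to build diffeomorphisms with derivative $1$ on a given compact set. Baker and Banaji \cite{BB} conjugate a self-similar IFS by a perturbation of the identity that is flat at $0$. The first observation above is the classical argument for the uniqueness of Koenigs' linearizing coordinate \cite{Koenigs}. What is new is the direct route to the whole of Theorem \ref{thm:main}; no result from these papers is used in the proof. We do not reprove the classification theorem or the Livsic-type theorem of \cite{ABRS1}.

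\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the textbook facts we need. The systems $\Phi_\varepsilon$ are constructed in Section \ref{sec:construction}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularity}\label{sec:reg}
For an integer $s$, class $C^s$ means $s$ times continuously differentiable. For $s=k+\alpha$ with $k$ an integer and $0<\alpha<1$, it means that the $k$-th derivative is $\alpha$-H\"older. In \cite{ABRS1} the class $C^{k,1}$ is also assigned regularity $k+1$. Theorem \ref{thm:main} covers this convention too, because $C^{k+1}\subseteq C^{k,1}\subseteq C^t$ for every $t<k+1$.

For finite $s$, $C^s([0,1])$ is a Banach space. For $1\leq s\leq\infty$, compositions of $C^s$ maps are $C^s$, and so is the inverse of a $C^s$ map with positive derivative. We also use Taylor's theorem in the following form. If $R\in C^t([0,1])$ with $t$ finite and not an integer, then $R(y)=P(y)+O(y^t)$ for a polynomial $P$ of degree less than $t$. Hence, as $y\to0^+$,
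\begin{equation}\label{eq:taylor}
\text{either}\quad R(y)\sim c\,y^k\ \text{ for some integer }k\geq 0\text{ and some }c\neq0,\quad\text{or}\quad R(y)=O(y^t).
\end{equation}
If $R$ is real analytic, then the first alternative holds unless $R\equiv0$.

\subsection{Attractors}\label{sec:attr}
The attractor of a hyperbolic IFS contains the fixed points $0$ and $1$. It is the Hausdorff limit of the iterates of any non-empty compact set $E\subseteq[0,1]$ under $E\mapsto f_0(E)\cup f_1(E)$. In particular, it is contained in $E$ if both maps send $E$ into itself.

\section{A family of pseudo-affine hyperbolic IFSs}\label{sec:construction}

Fix $0<\lambda<1/2$ and $1\leq s\leq\infty$, and put
$$B_n=\lambda^n\cdot[1-\lambda,1]\quad(n\in\Z),\qquad E=\{0\}\cup\bigcup_{n\geq0}B_n .$$
The set $E$ is compact. As $\lambda<1-\lambda$, the intervals $B_n$ are pairwise disjoint. Choose $\psi\in C^\infty(\R)$ that equals $1$ on $B_0$ and vanishes outside the open interval between $B_1$ and $B_{-1}$. Write $\psi_n(x)=\psi(\lambda^{-n}x)$. Then, for every $n\geq0$,
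\begin{equation}\label{eq:psi}
\psi_n=1\text{ on }B_n,\qquad \psi_n=0\text{ near }0\text{ and on }B_m\text{ for }m\neq n,\qquad\text{and so}\quad\psi_n'=0\text{ on }E.
\end{equation}

\subsection{The smooth model}
For $0\leq\varepsilon\leq\varepsilon_0:=\lambda/(2\|\psi'\|_\infty)$ and $x\in[0,1]$, let
$$g_0(x)=\lambda x,\qquad g_1(x)=\lambda x+1-\lambda+\varepsilon\,(1-\psi(x)).$$

\begin{lem}\label{lem:model}
The pair $\{g_0,g_1\}$ is a $C^\infty$ hyperbolic IFS with $g_1([0,1])\subseteq B_0$. Its attractor $K$ satisfies
$$\{0,1,\lambda,\lambda^2,\dots\}\subseteq K\subseteq E,$$
and $g_0'=g_1'=\lambda$ on $K$.
\end{lem}

\begin{proof}
We have $\lambda/2\leq g_i'\leq3\lambda/2<1$, $g_1(0)=1-\lambda+\varepsilon$ and $g_1(1)=1$. This gives the first assertion. Both maps send $E$ into itself, so $K\subseteq E$, and $g_i'=\lambda$ on $E$ by \eqref{eq:psi}. Finally, $0\in K$ and $\lambda^n=g_0^n(1)\in K$.
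\end{proof}

\subsection{The change of coordinates}
For $n\geq1$ put
$$a_n=\lambda^{sn}/n^2\quad\text{if }s<\infty,\qquad\qquad a_n=\lambda^{n^2}\quad\text{if }s=\infty.$$
By scaling, $\|\psi_n\|_{C^r}\leq C_r\lambda^{-rn}$ for every finite $r\geq1$. Hence $\sum_{n\geq1}a_n\psi_n$ converges absolutely in $C^r([0,1])$ for every finite $r\leq s$. Its sum is therefore of class $C^s$, and may be differentiated term by term. Define
$$H(x)=x+\delta\sum_{n\geq1}a_n\psi_n(x),$$
where $\delta>0$ is so small that $|H'-1|\leq1/8$ on $[0,1]$. By \eqref{eq:psi},
\begin{equation}\label{eq:H}
H(x)=x\text{ on }\{0\}\cup B_0,\qquad H'=1\text{ on }E,\qquad H(\lambda^n)=\lambda^n+\delta a_n\text{ for }n\geq1.
\end{equation}
In particular, $H$ is an increasing $C^s$ diffeomorphism of $[0,1]$. Set
$$f_i=H\circ g_i\circ H^{-1},\qquad\Phi_\varepsilon=\{f_0,f_1\}.$$

\begin{prop}\label{prop:construction}
$\Phi_\varepsilon$ is a hyperbolic pseudo-affine IFS of class $C^s$ with slope $\lambda$ and attractor $X=H(K)$.
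\end{prop}

\begin{proof}
The maps $f_i$ are $C^s$, and they inherit \eqref{eq:order} from the $g_i$. By the chain rule,
$$f_i'(H(x))=\frac{H'(g_i(x))}{H'(x)}\cdot g_i'(x).$$
This is positive and at most $\frac97\cdot\frac{3\lambda}2<1$. So $\Phi_\varepsilon$ is hyperbolic, and its attractor is the invariant set $H(K)$. If $x\in K$, then $x$ and $g_i(x)$ lie in $E$, so the right-hand side equals $\lambda$ by \eqref{eq:H} and Lemma \ref{lem:model}.
\end{proof}

\section{On the proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:construction}, it remains to show that the regularity cannot be improved, and to prove parts a.\ and b.

\subsection{The regularity is exactly $s$}
The points $y_n=H(\lambda^n)=\lambda^n+\delta a_n$, $n\geq1$, lie in $X$, and $y_n\sim\lambda^n$. Since $H$ is the identity on $B_0\supseteq g_1([0,1])$, we have $f_1\circ H=g_1$. As $\psi(\lambda^n)=\psi(0)=0$, this gives
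$$f_1(y_n)-f_1(0)=g_1(\lambda^n)-g_1(0)=\lambda^{n+1}.$$
Let $F$ be any function that agrees with $f_1$ on $X$, and put $R(y)=F(y)-F(0)-\lambda y$. Then
\begin{equation}\label{eq:R}
R(y_n)=-\lambda\delta\,a_n\qquad\text{for all }n\geq1.
\end{equation}
For every integer $k\geq0$, the ratio $a_n/\lambda^{kn}$ tends to $0$ if $k\leq s$, and to $\infty$ if $k>s$. So \eqref{eq:R} rules out $R(y)\sim c\,y^k$ with $c\neq0$.

If $s<\infty$ and $t>s$, then $a_n/\lambda^{tn}\to\infty$, so \eqref{eq:R} also rules out $R(y)=O(y^t)$. By \eqref{eq:taylor}, $F$ is not $C^t$ for any non-integer $t>s$, hence for any $t>s$. If $s=\infty$, then $R\not\equiv0$ by \eqref{eq:R}, so $F$ is not real analytic.

\subsection{Case (a): $\varepsilon=0$}
Here $\{g_0,g_1\}=\{\lambda x,\ \lambda x+1-\lambda\}$, and the $C^s$ diffeomorphism $H^{-1}$ conjugates $\Phi_0$ to this system on all of $[0,1]$.

\subsection{Case (b): $\varepsilon>0$}\label{sec:b}
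Suppose that $\Phi_\varepsilon$ is $C^1$-conjugate on its attractor to a self-similar IFS. Composing the conjugacy with $H$ and with a translation, we get a $C^1$ map $h:[0,1]\to\R$ and affine maps $A_0,A_1$ such that
$$h(0)=0,\qquad c:=h'(0)\neq0,\qquad h\circ g_i=A_i\circ h\ \text{ on }K\quad(i=0,1).$$
Evaluating at $0$ gives $A_0(0)=0$, so $A_0(y)=\rho y$ for some $\rho\in\R$. Thus, for $x\in K\setminus\{0\}$ and $n\geq0$,
$$\frac{h(\lambda^nx)}{\lambda^nx}=\Big(\frac{\rho}{\lambda}\Big)^n\,\frac{h(x)}{x}.$$
The left-hand side tends to $c$. A geometric sequence with a finite non-zero limit is constant, so $h(x)=cx$ on $K$. Therefore $g_1$ agrees on $K$ with the affine map $x\mapsto c^{-1}A_1(cx)$.

But at the points $0,\lambda,1$ of $K$, the function $g_1(x)-\lambda x$ takes the values
$$1-\lambda+\varepsilon,\qquad1-\lambda+\varepsilon,\qquad1-\lambda,$$
and no affine function does this. This contradiction completes the proof of Theorem \ref{thm:main}.\qed

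\begin{rem}
Question \ref{q:Hochman} itself does not need $H$. By Lemma \ref{lem:model} and Section \ref{sec:b}, for $\varepsilon>0$ the pair $\{g_0,g_1\}$ is already a linear $C^\infty$ IFS that is not $C^1$-conjugate to a self-similar one.
\end{rem}

\begin{rem}
Only systems of two maps are treated in \cite{ABRS1}. The construction above works for $m\geq2$ maps with disjoint images and any slope $0<\lambda<1/m$. Put $b=(1-\lambda)/(m-1)$, so that $b>\lambda$, and take $B_n=\lambda^n\cdot[b,1]$. Let $g_j(x)=\lambda x+jb$ for $0\leq j\leq m-2$, and define $g_{m-1}$ by the formula used above for $g_1$. Every map other than $g_0$ sends $[0,1]$ into $B_0$, so the proofs apply with $g_{m-1}$ and $f_{m-1}$ in place of $g_1$ and $f_1$.
\end{rem}

\end{document}
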